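\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsxi}{\boldsymbol{\xi}}
\newcommand{\Hsob}{\mathcal{H}^{\rm sob}_{s,\boldsymbol{\gamma}}}
\newcommand{\rd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The QMC matrix-vector product in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

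\begin{abstract}
Applying a quasi-Monte Carlo (QMC) rule to an integrand $f(\bsx^\top A)$, with an unstructured matrix $A\in\R^{s\times\tau}$, requires the product $XA$, where the rows of $X$ are the $N$ nodes. Dick, Ebert, Herrmann, Kritzer, and Longo computed this product for reduced lattice rules in $\calO(\tau N\sum_j b^{-w_j})$ or $\calO(\tau N\log N)$ operations, at the price of factors $b^{w_j}$ in the error bound. We show that $\calO(\tau(N+s))$ operations, the size of the input and output, suffice with no loss in the error bound. This holds for arbitrary weights and for every convergence rate of the component-by-component construction that is faster than the Monte Carlo rate. It applies to lattice rules and to digitally shifted polynomial lattice rules. At the Monte Carlo rate, linear cost is impossible for algorithms with bounded coefficients.

For given reduction indices we replace $\sum_j b^{-w_j}$ by $\sum_j b^{-w_j}/j$. In particular, every digitally shifted digital net, without any reduction, admits a product in $\calO(\tau(N\log(2s)+s\log N))$ operations. We also give fast products for arbitrarily shifted lattice rules and, to any prescribed accuracy, for the inverse normal transformation.
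\end{abstract}

\noindent\textbf{Keywords:} Matrix-vector multiplication, quasi-Monte Carlo, lattice rules, digital nets, reduced CBC construction, fast Walsh transform.

\noindent\textbf{2020 MSC:} 65C05, 65D30, 65Y20, 65T50.

\section{Introduction and problem setting}

Let $A\in\R^{s\times\tau}$ and $f:\R^\tau\to\R$. We consider quasi-Monte Carlo (QMC) approximations
\[
\int_{[0,1]^s}f(\bsx^\top A)\rd\bsx\approx\frac1N\sum_{k=0}^{N-1}f(\bsx_k^\top A).
\]
The arguments of $f$ are the rows of $XA$, where $X\in\R^{N\times s}$ has the rows $\bsx_k^\top=(x_{1,k},\ldots,x_{s,k})$. Forming this product directly takes $\calO(\tau Ns)$ operations and can dominate the whole computation. One example is the assembly of stiffness matrices for a PDE whose coefficient is affine in $s$ random parameters. There, $s$ may be of the same order as $N$. Gaussian expectations are another example, once the inverse normal distribution function $\Phi^{-1}$ has been applied to the entries of $X$. See \cite[Section~3]{DKLS} for both.

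Dick, Kuo, Le Gia, and Schwab \cite{DKLS} used the fast Fourier transform (FFT) to obtain the cost $\calO(\tau(N\log N+s))$ for lattice rules and polynomial lattice rules. Their method does not allow random shifts. The recent exact Fourier algorithm \cite{OAI}, which has unrestricted coefficients, replaces $\log N$ in the cost of an FFT by a slightly smaller power of $\log N$. Toeplitz Monte Carlo \cite{DGM} costs $\calO(\tau N\log s)$, but converges at the Monte Carlo rate.

Our starting point is the paper of Dick, Ebert, Herrmann, Kritzer, and Longo \cite{DEHKL}. They take $N=b^m$ and the reduced lattice rules of \cite{DKLP}, for which the $j$-th column of $X$ has period $b^{m-w_j}$. In \cite[Theorems~2 and~3]{DEHKL} they obtain the costs
\begin{equation}\label{eq:old}
\calO\Big(\tau N\sum_{j:\,w_j<m}b^{-w_j}\Big)\qquad\text{and}\qquad\calO(\tau N\log N),
\end{equation}
of which the first allows shifts. For digital nets they save multiplications but no additions, and they point out that no analogue of \cite{DKLS} is known there. Anupindi and Kritzer \cite{AK1,AK2} extended the first bound in \eqref{eq:old} to column reduced digital nets. In these results speed is paid for with accuracy. The error bound for the reduced component-by-component (CBC) construction has the form
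\begin{equation}\label{eq:olderror}
e^2\le\Big(\frac2N\sum_{j=1}^sB_jb^{w_j}\Big)^{1/\lambda},\qquad\frac1{2\alpha}<\lambda\le1,
\end{equation}
where $\alpha$ is the smoothness and the $B_j$, defined in \eqref{eq:B}, depend on the weights. For product weights $\gamma_j$, a rule without reduction needs $\sum_j\gamma_j^\lambda<\infty$ for a bound independent of $s$. Linear cost in \eqref{eq:old} together with such a bound calls for $\sum_jb^{-w_j}<\infty$ and $\sum_j\gamma_j^\lambda b^{w_j}<\infty$. By the Cauchy--Schwarz inequality this forces $\sum_j\gamma_j^{\lambda/2}<\infty$, which already fails for $\gamma_j=j^{-2}$.

\medskip

Our main result, Theorem~\ref{thm:main}, removes this trade-off. For arbitrary weights and every $\lambda\in(1/(2\alpha),1)$ we give reduction indices for which
\[
e^2\le\Big(\frac2N\sum_{j=1}^sB_j\Big)^{1/\lambda}\qquad\text{and $XA$ costs}\qquad\calO\Big(\frac{\tau(N+s)}{1-\lambda}\Big)\ \text{operations}.
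\]
The error bound is that of the rule without reduction, including the constant. The cost is of the order of the number of entries of $A$ and $XA$. The theorem covers lattice rules, with or without the tent transformation, and polynomial lattice rules with any digital shift. For the latter, the factor $1/(1-\lambda)$ is best possible among algorithms with bounded coefficients.

The proof has two parts. First, we show that $n$ columns with a common period $M$ can be multiplied by a vector in about $M\log n$ operations. This replaces $\sum_jb^{-w_j}$ in \eqref{eq:old} by $\sum_jb^{-w_j}/j$. For digital nets we use that each coordinate is a short Walsh sum, which also gives the missing analogue of \cite{DKLS}. For lattices we use that, by Dirichlet's approximation theorem, each column is almost periodic with a short period. Second, the exponent $1/\lambda$ in \eqref{eq:olderror} can be moved inside the sum. Then a growth of $b^{w_j}$ like $j^{1-\lambda}$ costs nothing in the error bound. This growth is too slow for \eqref{eq:old}, but it is enough for the new algorithms.

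In two cases we fall short of the full statement. For randomly shifted rank-1 lattice rules with $\lambda\ge1/2$ we need more summability of the weights. The usual condition $\sum_j\gamma_j^{1/2}<\infty$ for the rate $N^{-1+\delta}$ is sufficient (Corollary~\ref{cor:shift}). For transformations such as $\Phi^{-1}$ our products are approximate and more expensive (Theorem~\ref{thm:trans}), whereas the first bound in \eqref{eq:old} holds exactly for any componentwise transformation. All our results are operation counts. We do not study rounding errors or running times.

\medskip

Throughout, $b$ is a prime, $N=b^m$ with $m\ge1$, $[s]=\{1,\ldots,s\}$, and $\omega=\exp(2\pi\mathrm{i}/b)$. Implied constants depend only on $b$ unless stated otherwise. After the definitions below, Sections~\ref{sec:lat} and~\ref{sec:net} give the algorithms for lattices and for digital nets. Section~\ref{sec:lin} contains the error analysis, the main theorem, and the lower bound. Section~\ref{sec:trans} treats transformations.

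\subsection{Reduced lattice point sets and digital nets}

We allow reduction indices $w_1,\ldots,w_s\in\{0,\ldots,m\}$ in any order. Taking all $w_j=0$ gives point sets without reduction. To treat lattices and polynomial lattices together, let either
\[
R=\Z,\quad\varpi=b,\quad|h|\text{ the absolute value},\qquad\text{or}\qquad R=\F_b[x],\quad\varpi=x,\quad|h|=b^{\deg h}.
\]
Let $\U_\mu$ be the group of units of $R$ modulo $\varpi^\mu$, with $\U_0=\{1\}$. Then $|\U_\mu|\ge b^\mu/2$. A reduced generating vector has components $\varpi^{w_j}z_j$ with $z_j\in\U_{m-w_j}$.

For $R=\Z$, the \emph{lattice point set} is given by the fractional parts $x_{j,k}=\{kz_j/b^{m-w_j}\}$. A shift replaces $x_{j,k}$ by $\{x_{j,k}+\Delta_j\}$. The tent transformation $t\mapsto1-|2t-1|$ may be applied afterwards.

A \emph{digital net} is given by matrices $C_j\in\F_b^{m\times m}$ with rows $c_{j,1},\ldots,c_{j,m}$. Let $\vec k=(k_0,\ldots,k_{m-1})$ be the $b$-adic digits of $k$, least significant first. With a digital shift whose digits are $\sigma_{j,i}$, the points are
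\begin{equation}\label{eq:net}
x_{j,k}=\sum_{i=1}^mb^{-i}\langle c_{j,i}\cdot\vec k+\sigma_{j,i}\rangle+\sum_{i>m}b^{-i}\langle\sigma_{j,i}\rangle,
\end{equation}
where $\langle t\rangle\in\{0,\ldots,b-1\}$ represents $t\in\F_b$. Following \cite{AK1}, the net has reduction indices $w_j$ if the last $w_j$ columns of $C_j$ vanish.

For $R=\F_b[x]$, the \emph{polynomial lattice point set} is the following digital net with reduction indices $w_j$. For $i\le m-w_j$, the digit $c_{j,i}\cdot\vec k$ is the coefficient of $x^{m-w_j-i}$ in $z_j(x)\sum_\ell k_\ell x^\ell$. For $i>m-w_j$ we have $c_{j,i}=0$.

\subsection{Function spaces}\label{sec:spaces}

Let $\alpha>1/2$, and let $\gamma_\setu>0$, $\setu\subseteq[s]$, be weights with $\gamma_\emptyset=1$. The squared worst-case error of a lattice rule in the weighted Korobov space, or of a polynomial lattice rule in the weighted Walsh space, is
\begin{equation}\label{eq:e}
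e^2=\sum_{\emptyset\ne\setu\subseteq[s]}\gamma_\setu\sum_{\substack{\bsh\in(R\setminus\{0\})^\setu\\ \sum_{j\in\setu}h_j\varpi^{w_j}z_j\equiv0\ (\mathrm{mod}\ \varpi^m)}}\ \prod_{j\in\setu}|h_j|^{-2\alpha},
\end{equation}
see \cite{DKP,DP}. It is invariant under shifts and digital shifts, respectively.

The case $\alpha=1$ controls the error in the unanchored Sobolev space $\Hsob$, with norm
\[
\|f\|^2=\sum_{\setu\subseteq[s]}\gamma_\setu^{-1}\int_{[0,1]^{|\setu|}}\Big(\int_{[0,1]^{s-|\setu|}}\frac{\partial^{|\setu|}f}{\partial\bsx_\setu}\rd\bsx_{[s]\setminus\setu}\Big)^2\rd\bsx_\setu.
\]
For a lattice rule, $e$ bounds the worst-case error in $\Hsob$ of the tent-transformed rule, and also the root mean square worst-case error over uniform random shifts \cite[Section~1.2]{DEHKL}. For a polynomial lattice rule, $e$ bounds the root mean square worst-case error over uniform random digital shifts. Indeed, by \cite[Chapter~12]{DP} the mean square is \eqref{eq:e} with $|h|^{-2}$ replaced by $\frac12(b|h|)^{-2}(\sin^{-2}(\pi h^*/b)-\frac13)\le|h|^{-2}$, where $h^*$ is the leading coefficient of $h$.

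For $\beta>1$ put $\zeta_R(\beta)=\sum_{h\in R\setminus\{0\}}|h|^{-\beta}$. This equals $2\zeta(\beta)$ or $(b-1)/(1-b^{1-\beta})$, respectively. For $\lambda\in(1/(2\alpha),1]$ define
\begin{equation}\label{eq:B}
B_j=\sum_{\setu:\ \max\setu=j}\gamma_\setu^\lambda\,\zeta_R(2\alpha\lambda)^{|\setu|},\qquad B=\sum_{j=1}^sB_j.
\end{equation}
In this notation \eqref{eq:olderror} is the bound of \cite{DKLP}, quoted as Theorem~1 in \cite{DEHKL}.

\subsection{Counting operations}

We describe each algorithm for one column $\bsa=(a_1,\ldots,a_s)^\top$ of $A$. An \emph{operation} forms $cu+c'v$, where $u,v$ are inputs or earlier results and the \emph{coefficients} $c,c'$ are complex constants. The coefficients and index tables depend on the point set and its shift, but not on $A$. They are prepared once for all $\tau$ columns and, like the construction of the generating vector, are not counted. In Sections~\ref{sec:lat}--\ref{sec:lin} this preparation needs only sorting, modular arithmetic, and polynomial products, and it exceeds the cost bound for one column by at most a power of $\log(Ns)$.

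As in \cite[Algorithm~2]{DEHKL}, we group the coordinates into \emph{levels}. Let $n_I=\#\{j:w_j=I\}$. Let $X_I$ consist of the first $b^{m-I}$ rows of the columns of $X$ with $w_j=I$, and let $\bsa_I$ be the corresponding part of $\bsa$.

\begin{algorithm}[H]
\caption{Summation over the levels \cite{DEHKL}}\label{alg:levels}
\begin{algorithmic}
\STATE Compute the scalar $\bsy_m=X_m\bsa_m$.
\FOR{$I=m-1$ \textbf{down to} $0$}
\STATE Stack $b$ copies of $\bsy_{I+1}$ and add $X_I\bsa_I$ to obtain $\bsy_I\in\R^{b^{m-I}}$.
\ENDFOR
\STATE \textbf{Return:} $\bsy_0=X\bsa$.
\end{algorithmic}
\end{algorithm}

Apart from the products $X_I\bsa_I$ with $I<m$ and $n_I\ge1$, this takes $\calO(N+s)$ operations. Our bounds involve
\[
\Lambda=\sum_{I=0}^{m-1}b^{-I}\log(1+n_I)\le2\log(1+s),\qquad\Gamma=\sum_{I=0}^{m-1}b^{-I}\sqrt{n_I}\le2\sqrt s.
\]
If $w_1\le\cdots\le w_s$, then $\log(1+n_I)\le\sum_{j:\,w_j\le I}1/j$ and $\sqrt{n_I}\le\sum_{j:\,w_j\le I}1/\sqrt j$. Exchanging the order of summation gives
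\begin{equation}\label{eq:compare}
\Lambda\le2\sum_{j:\,w_j<m}\frac{b^{-w_j}}j,\qquad\Gamma\le2\sum_{j:\,w_j<m}\frac{b^{-w_j}}{\sqrt j}.
\end{equation}

\section{The matrix product for lattice point sets}\label{sec:lat}

We say that a $1$-periodic function has \emph{type} $(p,d)$ if $[0,1)$ splits into at most $p$ intervals $[t_i,t_{i+1})$, on each of which it is a polynomial of degree less than $d$. The points of $t_i+\Z$ are its \emph{breakpoints}. The function $\{t+\Delta\}$ and its tent transform have type $(3,2)$.

A level of a lattice point set is an $M\times n$ matrix $Y$ with columns
\begin{equation}\label{eq:Y}
\bsxi_j=(\xi_j(k))_{0\le k<M},\qquad\xi_j(k)=\psi_j(kz_j/M),\qquad\gcd(z_j,M)=1,
\end{equation}
where $M=b^\mu$, $\mu\ge1$, and the $\psi_j$ are $1$-periodic. Suppose that $\psi_j$ has type $(p,d)$ and $\eta>0$. Since $kz_j$ runs through all residues modulo $M$,
\begin{equation}\label{eq:count}
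\#\{0\le k<M:\ kz_j/M\text{ is within $\eta$ of a breakpoint of }\psi_j\}\le p(2\eta M+1).
\end{equation}
We write $\nabla_q\xi(k)=\xi(k)-\xi(k-q)$. Dirichlet's theorem states that for real $t$ and an integer $Q\ge1$ there are integers $r$ and $1\le q\le Q$ with $|qt-r|\le1/Q$.

\subsection{The basic algorithm}

A suitable difference of each column is sparse. Columns that use the same difference can be recovered together.

\begin{lemma}\label{lem:sqrt}
If all $\psi_j$ have type $(p,d)$, then $Y\bsa$ can be computed in $\calO(pd^2(M\sqrt n+n))$ operations.
\end{lemma}

\begin{proof}
Let $Q=\min\{M,\lceil\sqrt n\rceil\}$. For each residue $z$ choose $1\le q(z)\le Q$ such that $q(z)z/M$ differs from an integer by some $\theta(z)$ with $|\theta(z)|\le1/Q$. Then
\[
Y\bsa=\sum_{q=1}^Q\bsy^{(q)},\qquad\bsy^{(q)}=\sum_{j:\,q(z_j)=q}a_j\bsxi_j.
\]

Let $q=q(z_j)$ and $dq\le k<M$. We have $\xi_j(k-iq)=\psi_j(kz_j/M-i\theta(z_j))$ for $0\le i\le d$. Hence $\nabla_q^d\xi_j(k)=0$ unless $kz_j/M$ is within $d/Q$ of a breakpoint. By \eqref{eq:count}, the values $\nabla_q^dy^{(q)}(k)$, for all $q$ and all $dq\le k<M$, are obtained in $\calO(npdM/Q)$ operations.

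For the initial values, consider the piecewise polynomials $\Psi_z=\sum_{j:\,z_j=z}a_j\psi_j$ on $[0,1)$. On passing a breakpoint of $\psi_j$, the $d$ coefficients of $\Psi_{z_j}$ change by $a_j$ times a fixed vector. So the coefficients of all pieces of all $\Psi_z$ are obtained in $\calO(npd)$ operations. There are at most $M$ functions $\Psi_z$. Evaluating each at the points $\{kz/M\}$ with $k<\min\{dq(z),M\}$, and adding, gives all $y^{(q)}(k)$ with $k<\min\{dq,M\}$ in $\calO(d^2MQ)$ operations.

Each further entry of $\bsy^{(q)}$ follows from its $d$-th difference and $d$ earlier entries. This step and the final sum take $\calO(dMQ)$ operations. The claim follows since $MQ+nM/Q=\calO(M\sqrt n+n)$.
\end{proof}

\subsection{An optimized algorithm}

When there are few columns, all differences can be inverted by a single polynomial division. Let all $\psi_j$ have type $(3,2)$, let $n\ge2$, and assume $n^8\le M$. By Dirichlet's theorem we can write
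\[
\frac{z_j}M=\frac{r_j}{q_j}+\theta_j,\qquad1\le q_j\le n^6,\qquad|\theta_j|\le\frac1{q_jn^6}.
\]
We split the columns into two classes. For the class with $q_j\le n^3$ put $K=n^5$, and for the class with $q_j>n^3$ put $K=n^8$. In either class,
\begin{equation}\label{eq:class}
q_j\le K/n^2,\qquad|\theta_j|\le1/(nK),\qquad K\le M.
\end{equation}
Fix one non-empty class $J$. Write $k=k_0+i$ with $K\mid k_0$ and $0\le i<K$. For $j\in J$ define
\[
\widetilde\xi_j(k)=\psi_j(t)+i\theta_j\psi_j'(t),\qquad t=\frac{k_0z_j}M+\frac{ir_j}{q_j},
\]
where $\psi_j'$ is the right derivative. We identify a vector $\bsxi$ with the polynomial $\sum_k\xi(k)T^k$ modulo $T^M$, and put $D(T)=\prod_{j\in J}(1-T^{q_j})^2$.

\begin{algorithm}[H]
\caption{Product for one class of lattice columns}\label{alg:lat}
\begin{algorithmic}
\STATE \textbf{Input:} The numbers $a_j$, $j\in J$. The sparse vectors $\bsxi_j-\widetilde\bsxi_j$ and $D\widetilde\bsxi_j$ are prepared in advance.
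\STATE Compute $\bsy'=\sum_{j\in J}a_j(\bsxi_j-\widetilde\bsxi_j)$ and $\bsy''=\sum_{j\in J}a_j(D\widetilde\bsxi_j)$.
\STATE Divide $\bsy''$ by $D$ modulo $T^M$.
\STATE \textbf{Return:} $\bsy'+D^{-1}\bsy''=\sum_{j\in J}a_j\bsxi_j$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:few}
If all $\psi_j$ have type $(3,2)$ and $n^8\le M$, then $Y\bsa$ can be computed in $\calO(M\log(1+n))$ operations.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Otherwise we apply Algorithm~\ref{alg:lat} to each class.

We have $kz_j/M=t+i\theta_j$, and $|i\theta_j|\le1/n$ by \eqref{eq:class}. Thus $\widetilde\xi_j(k)=\xi_j(k)$ unless $kz_j/M$ is within $1/n$ of a breakpoint. By \eqref{eq:count}, each $\bsxi_j-\widetilde\bsxi_j$ has $\calO(M/n)$ non-zero entries. So $\bsy'$ costs $\calO(M)$ operations.

For fixed $k_0$, both $\psi_j(t)$ and $\psi_j'(t)$ have period $q_j$ in $i$. Hence $\nabla_{q_j}^2\widetilde\xi_j(k_0+i)=0$ for $2q_j\le i<K$. This says that $(1-T^{q_j})^2\widetilde\bsxi_j$ is supported in the windows $[k_0,k_0+2q_j)$. Consequently $D\widetilde\bsxi_j$ is supported in the windows $[k_0,k_0+g)$, where $g=\deg D\le2K/n$ by \eqref{eq:class}. It has at most $\lceil M/K\rceil g\le4M/n$ non-zero entries. So $\bsy''$ also costs $\calO(M)$ operations.

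We carry out the division in consecutive blocks of length $g\le M$. In each block we subtract the contribution of the previous block of the quotient, and multiply by $D^{-1}$ modulo $T^g$, which exists as $D(0)=1$. These are two products of polynomials of degree at most $g$, and they cost $\calO(g\log g)$ operations by the FFT. Since $2\le g\le2n^7$, the whole division costs $\calO(M\log n)$ operations.
\end{proof}

For many columns we use the method of \cite{DKLS}, with the decomposition for non-prime moduli from \cite{NC}. We include the short argument.

\begin{lemma}\label{lem:many}
If $\psi_1=\cdots=\psi_n=\psi$, then $Y\bsa$ can be computed in $\calO(M\log M+n)$ operations.
\end{lemma}

\begin{proof}
For $0\le\nu\le\mu$ and $z\in\U_\nu$, let $a^{(\nu)}(z)$ be the sum of the $a_j$ with $z_j\equiv z\pmod{b^\nu}$. Starting from $\nu=\mu$, all these sums take $\calO(n+M)$ additions. If $k/M=k'/b^\nu$ in lowest terms, then the $k$-th entry of $Y\bsa$ is $\sum_{z\in\U_\nu}a^{(\nu)}(z)\psi(k'z/b^\nu)$. For fixed $\nu$ this is a correlation on $\U_\nu$, a product of at most two cyclic groups. By the FFT it costs $\calO((\nu+1)b^\nu)$ operations. Now sum over $\nu$.
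\end{proof}

\begin{theorem}\label{thm:lat}
Let $X$ be the matrix of a lattice point set with any reduction indices, with or without the tent transformation.
\begin{enumerate}
\item[(i)] Without a shift, $XA$ can be computed in $\calO(\tau(N+s+N\Lambda))$ operations.
\item[(ii)] With an arbitrary shift, $XA$ can be computed in $\calO(\tau(N+s+N\Gamma))$ operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Algorithm~\ref{alg:levels}, and let $M=b^{m-I}$. For (i), apply Lemma~\ref{lem:few} if $n_I^8\le M$. Otherwise $\log M<8\log n_I$, and we apply Lemma~\ref{lem:many}. In both cases level $I$ costs $\calO(M\log(1+n_I)+n_I)$ operations. For (ii), apply Lemma~\ref{lem:sqrt} on each level.
\end{proof}

By \eqref{eq:compare}, the $j$-th term of the sum in \eqref{eq:old} is thus divided by $j$ in case (i) and by $\sqrt j$ in case (ii).

\section{The matrix product for digital nets}\label{sec:net}

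Fourier expansion on $\F_b$ gives
\begin{equation}\label{eq:digit}
\langle t\rangle=\sum_{h\in\F_b}\beta_h\omega^{ht},\qquad|\beta_h|\le b.
\end{equation}
For $b=2$ this reads $\langle t\rangle=(1-(-1)^t)/2$. Inserting \eqref{eq:digit} into \eqref{eq:net}, we see that $\sum_ja_jx_{j,k}$ is a combination of only $\calO(sm)$ characters of $\vec k$. The digital shift affects only their coefficients. We therefore need to evaluate sums
\begin{equation}\label{eq:walsh}
F(k)=\sum_{r=1}^Kv_r\,\omega^{c_r\cdot k},\qquad k\in\F_b^\mu,
\end{equation}
where $\mu\ge1$, the $v_r$ are the inputs, and the frequencies $c_r\in\F_b^\mu$ are fixed and need not be distinct.

A pruned fast Walsh transform does this in $\calO(b^\mu\log(2K)+K)$ operations; see, e.g., \cite{AL}. This would leave a term $N\log\log N$ even for bounded $s$. We remove it by the table method of the ``four Russians'' \cite{ADKF}; compare also \cite{LZ}.

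\begin{algorithm}[H]
\caption{Evaluation of a short Walsh sum}\label{alg:walsh}
\begin{algorithmic}
\STATE \textbf{Input:} $v_1,\ldots,v_K$ and an integer $0\le u\le\mu/2$. Write $c=(c',c'')$ and $k=(k',k'')$ in $\F_b^u\times\F_b^{\mu-u}$.
\STATE For each $c'$, split the indices $r$ with $c_r'=c'$ into as few groups of size at most $\mu-u$ as possible.
\STATE For each group $r_1,\ldots,r_\ell$, tabulate $\sum_{i=1}^\ell v_{r_i}\omega^{e_i}$ for all $e\in\F_b^\ell$, adding one term at a time.
\STATE For all $c'$ and $k''$, compute $G_{c'}(k'')=\sum_{r:\,c_r'=c'}v_r\omega^{c_r''\cdot k''}$ by adding one table entry from each group that belongs to $c'$.
\STATE For each $k''$, compute $F(k',k'')=\sum_{c'}\omega^{c'\cdot k'}G_{c'}(k'')$ for all $k'$ by a fast Walsh transform of length $b^u$.
\STATE \textbf{Return:} All values of $F$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:walsh}
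Let $M=b^\mu$. All values of \eqref{eq:walsh} can be computed in
\[
\calO\big(K+M\min\{\mu,\ \log(2+K/\mu)\}\big)
\]
operations, with coefficients of modulus at most $1$.
\end{lemma}

\begin{proof}
Let $u\ge0$ be the least integer with $b^u\ge K/\mu$, so that $u=\calO(\log(2+K/\mu))$. If $u>\mu/2$, we add the inputs with equal frequencies and apply a full fast Walsh transform. This costs $\calO(K+M\mu)$ operations, which is within the bound.

Otherwise we use Algorithm~\ref{alg:walsh}. There are at most $b^u+K/(\mu-u)\le3b^u$ groups. Each table takes at most $b+b^2+\cdots+b^{\mu-u}\le2b^{\mu-u}$ operations and is used in $b^{\mu-u}$ additions. This gives $\calO(M)$ operations in total. The last step takes $\calO(Mu)$ operations.
\end{proof}

\begin{theorem}\label{thm:net}
Let $X$ be the matrix of a digital net with any reduction indices and any digital shift. Then $XA$ can be computed in $\calO(\tau(N+sm+N\Lambda))$ operations. In particular, for every digitally shifted digital net it can be computed in
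\[
\calO\big(\tau(N\log(2s)+s\log N)\big)
\]
operations.
\end{theorem}

\begin{proof}
On level $I<m$ only the first $\mu=m-I$ digits of $k$ matter. By \eqref{eq:net} and \eqref{eq:digit}, the vector $X_I\bsa_I$ has the form \eqref{eq:walsh} with $K\le(bm+1)n_I$, where each $v_r$ is a fixed multiple of some $a_j$. Since $m/\mu\le I+1$, Lemma~\ref{lem:walsh} gives the cost
\[
\calO\big(n_Im+b^{m-I}(\log(1+n_I)+\log(2+I))\big).
\]
Summing over $I$ proves the claim.
\end{proof}

\begin{remark}
The same proof works for generating matrices with $\calO(m)$ rows. So it also covers higher order nets of fixed order and linearly scrambled nets of precision $\calO(m)$.
\end{remark}

For polynomial lattices the term $sm$ can be lowered, because there are few different generating matrices.

\begin{lemma}\label{lem:poly}
Let $Y$ be a level of a digitally shifted polynomial lattice point set, with $M=b^\mu\ge b$ rows and $n$ columns. Then $Y\bsa$ can be computed, with coefficients of modulus at most $1$, in
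\begin{enumerate}
\item[(i)] $\calO(M\log(1+n))$ operations if $n\le M$;
\item[(ii)] $\calO(n\lceil\mu/r\rceil+Mb^r\mu)$ operations, for any integer $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the first $\mu$ digits of each coordinate depend on $k$. The other digits contribute one constant to $Y\bsa$, which is computed in $\calO(n)$ operations.

For (i), apply Lemma~\ref{lem:walsh} with $K=\calO(n\mu)$. Since $t/\log(1+t)$ is increasing, $n\le M$ implies $n\mu=\calO(M\log(1+n))$.

For (ii), cut the digit positions $1,\ldots,\mu$ into $\lceil\mu/r\rceil$ segments of length at most $r$. The contribution of one segment to the $j$-th column is determined by $z_j$ and by the shift digits on that segment. These data take at most $Mb^r$ values. For each segment we add the $a_j$ with equal data, using at most $n$ additions. Expanding by \eqref{eq:digit} then gives $K=\calO(Mb^r\mu)$ terms in total, and Lemma~\ref{lem:walsh} evaluates them in $\calO(K+M\mu)$ operations.

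In both cases the multipliers $b^{-i}\beta_h\omega^{h\sigma_{j,i}}$ have modulus at most $1$.
\end{proof}

\section{QMC rules with linear cost}\label{sec:lin}

\subsection{Error analysis}

Write $e^2=\Theta_1+\cdots+\Theta_s$, where $\Theta_j$ collects the terms of \eqref{eq:e} with $\max\setu=j$. It depends only on $z_1,\ldots,z_j$. The reduced CBC construction of \cite{DKLP} chooses, for $j=1,\ldots,s$ in turn, a $z_j\in\U_{m-w_j}$ that minimizes $\Theta_j$.

The averaging in the next proof is the usual one for this construction. The gain over \eqref{eq:olderror} comes from raising each $\Theta_j$ to the power $\lambda$ separately.

\begin{proposition}\label{prop:cbc}
For any reduction indices and any $\lambda\in(1/(2\alpha),1]$, the reduced CBC construction gives
\[
e^2\le\sum_{j=1}^s\Big(\frac{2B_jb^{w_j}}N\Big)^{1/\lambda}.
\]
\end{proposition}

\begin{proof}
Put $\beta=2\alpha\lambda>1$. We first show that, for all $\mu\ge0$ and $t\in R$,
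\begin{equation}\label{eq:avg}
\frac1{|\U_\mu|}\sum_{z\in\U_\mu}\ \sum_{\substack{h\in R\setminus\{0\}\\hz\equiv t\ (\mathrm{mod}\ \varpi^\mu)}}|h|^{-\beta}\le\frac{2\zeta_R(\beta)}{b^\mu}.
\end{equation}
Let $\varpi^\ell=\gcd(t,\varpi^\mu)$. Only multiples $h$ of $\varpi^\ell$ contribute. For each of them the congruence has at most one solution $z$ modulo $\varpi^{\mu-\ell}$. The reduction map $\U_\mu\to\U_{\mu-\ell}$ is a surjective homomorphism. So the congruence holds for a proportion of at most $1/|\U_{\mu-\ell}|\le2b^{\ell-\mu}$ of all $z$. The sum of $|h|^{-\beta}$ over the non-zero multiples of $\varpi^\ell$ is $b^{-\ell\beta}\zeta_R(\beta)\le b^{-\ell}\zeta_R(\beta)$. This proves \eqref{eq:avg}.

Now fix $j$ and let $\mu=m-w_j$. The minimal value of $\Theta_j^\lambda$ is at most its average over $z_j\in\U_\mu$. In this average we use $(\sum_it_i)^\lambda\le\sum_it_i^\lambda$ for $t_i\ge0$. Fix $\setu$ with $\max\setu=j$ and the $h_i$ for $i\in\setu\setminus\{j\}$. Then the congruence in \eqref{eq:e} is either unsolvable or of the form $h_jz_j\equiv t\pmod{\varpi^\mu}$. Applying \eqref{eq:avg}, and then summing over the other $h_i$ and over $\setu$, gives $\Theta_j^\lambda\le2B_j/b^{m-w_j}$. The claim follows by summing the $\Theta_j$.
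\end{proof}

Given $\kappa\in(0,1]$, we choose the reduction indices
\begin{equation}\label{eq:w}
w_j=\min\big\{m,\lfloor\kappa\log_b(1/\rho_j)\rfloor\big\},\qquad\rho_j=\frac{B_j^{1/(\lambda+\kappa)}}S,\qquad S=\sum_{j=1}^sB_j^{1/(\lambda+\kappa)}.
\end{equation}

\begin{lemma}\label{lem:w}
With the indices \eqref{eq:w}, the reduced CBC construction gives $e^2\le(2S^{\lambda+\kappa}/N)^{1/\lambda}$. Moreover, $n_I\le b^{(I+1)/\kappa}$ for all $I<m$.
\end{lemma}

\begin{proof}
We have $B_jb^{w_j}\le(S\rho_j)^{\lambda+\kappa}\rho_j^{-\kappa}=S^{\lambda+\kappa}\rho_j^\lambda$. Since $\sum_j\rho_j=1$, Proposition~\ref{prop:cbc} gives the first claim. If $w_j=I<m$, then $\rho_j>b^{-(I+1)/\kappa}$, which holds for at most $b^{(I+1)/\kappa}$ indices $j$.
\end{proof}

\subsection{Computational cost}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>1/2$, let $\gamma_\setu>0$ be arbitrary weights, and let $1/(2\alpha)<\lambda<1$. With $B_j$ and $B$ from \eqref{eq:B}, put
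\[
w_j=\min\big\{m,\lfloor(1-\lambda)\log_b(B/B_j)\rfloor\big\}.
\]
Then the lattice rule and the polynomial lattice rule obtained by the reduced CBC construction satisfy
\begin{equation}\label{eq:mainerror}
e^2\le\Big(\frac2N\sum_{\emptyset\ne\setu\subseteq[s]}\gamma_\setu^\lambda\,\zeta_R(2\alpha\lambda)^{|\setu|}\Big)^{1/\lambda}.
\end{equation}
Let $X$ be the matrix of the lattice points, with or without the tent transformation, or the matrix of the polynomial lattice points with any digital shift. Then, for every $A\in\R^{s\times\tau}$, the product $XA$ can be computed exactly in
\[
\calO\Big(\frac{\tau(N+s)}{1-\lambda}\Big)
\]
operations. In the polynomial case all coefficients have modulus at most $1$.
\end{theorem}

\begin{proof}
These are the indices \eqref{eq:w} with $\kappa=1-\lambda$, for which $S=B$. Lemma~\ref{lem:w} gives \eqref{eq:mainerror} and $\log(1+n_I)=\calO((I+1)/\kappa)$ for $I<m$. Hence $\Lambda=\calO(1/\kappa)$. For lattices, the cost now follows from Theorem~\ref{thm:lat}(i).

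For polynomial lattices we use Algorithm~\ref{alg:levels}. By Lemma~\ref{lem:poly}(i), the levels $I<m$ with $n_I\le b^{m-I}$ cost $\calO(N\Lambda)$ operations together. On every other level $I<m$ we have $b^{m-I}<n_I\le b^{(I+1)/\kappa}$, and so $\mu=m-I<(I+1)/\kappa$. Lemma~\ref{lem:poly}(ii) with $r=\lceil(I+1)/2\rceil$ gives the cost
\[
\calO\Big(\frac{n_I+N(I+1)b^{-I/2}}\kappa\Big).
\]
The sum over $I$ is $\calO((s+N)/\kappa)$.
\end{proof}

\begin{remark}
The rule depends on $\lambda$. Given $\lambda_0\in(1/(2\alpha),1)$, we may choose the $\lambda\in(1/(2\alpha),\lambda_0]$ that minimizes the right-hand side of \eqref{eq:mainerror}. A minimizer exists because the bound is continuous and tends to infinity at the left endpoint. The resulting rule satisfies \eqref{eq:mainerror} on this whole interval and has cost $\calO(\tau(N+s)/(1-\lambda_0))$.
\end{remark}

For shifted rank-1 lattices we obtain the following.

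\begin{corollary}\label{cor:shift}
Let $1/2<\kappa\le1$ and use the indices \eqref{eq:w}. Then, for the lattice rule with any shift, $XA$ can be computed in $\calO(\tau(N+s)/(2\kappa-1))$ operations. In particular:
\begin{enumerate}
\item[(i)] If $\lambda<1/2$, the lattice rule of Theorem~\ref{thm:main} has cost $\calO(\tau(N+s)/(1-2\lambda))$ for any shift.
\item[(ii)] Let $\gamma_\setu=\prod_{j\in\setu}\gamma_j$ with $\sum_{j\ge1}\gamma_j^{1/2}<\infty$, and let $0<\delta<1/2$. There is a randomly shifted lattice rule with cost $\calO(\tau(N+s)/\delta)$ whose root mean square worst-case error in $\Hsob$ is at most $CN^{-1+\delta}$, with $C$ independent of $N$ and $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:w} gives $\Gamma\le\sum_{I\ge0}b^{-I+(I+1)/(2\kappa)}=\calO(1/(2\kappa-1))$, and we apply Theorem~\ref{thm:lat}(ii). For (i) take $\kappa=1-\lambda$. For (ii) take $\alpha=1$ and $\kappa=\lambda=1/(2-2\delta)$, so that $2\kappa-1\ge\delta$. Since $\sum_j\gamma_j^\lambda<\infty$,
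\[
B_j=2\zeta(2\lambda)\gamma_j^\lambda\prod_{i<j}\big(1+2\zeta(2\lambda)\gamma_i^\lambda\big)\le C'\gamma_j^\lambda
\]
with $C'$ independent of $j$. Thus $S=\sum_jB_j^{1/(2\lambda)}$ is bounded independently of $s$. Lemma~\ref{lem:w} and Section~\ref{sec:spaces} give the error bound.
\end{proof}

\subsection{The endpoint $\lambda=1$}

Theorem~\ref{thm:main} omits only $\lambda=1$, which is the Monte Carlo rate. The next result explains why. We use Morgenstern's bound \cite{Mor}: if $\bsa\mapsto X\bsa$ is computed in $W$ operations with coefficients of modulus at most $c$, where $c\ge1$, then every minor of $X$ has modulus at most $(2c)^W$.

\begin{proposition}\label{prop:lower}
Let $s=N$ and $\gamma_\setu=N^{-|\setu|}$. Let $X$ be the matrix of any $N$-point QMC rule whose worst-case error in $\Hsob$ is at most $CN^{-1/2}$. If $N$ is large enough in terms of $C$, then computing $\bsa\mapsto X\bsa$ with coefficients of modulus at most $c\ge1$ takes at least $c'N\log N$ operations, where $c'>0$ depends only on $C$ and $c$.
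\end{proposition}

\begin{proof}
Let $Y$ have the entries $x_{j,k}-\frac12$, and put $G=Y^\top Y/N$ and $V=\sum_{i<j}G_{ij}^2$. The functions
\[
f_1(\bsx)=\sum_j\Big(\big(x_j-\tfrac12\big)^2-\tfrac1{12}\Big),\qquad f_2(\bsx)=\sum_{i<j}G_{ij}\big(x_i-\tfrac12\big)\big(x_j-\tfrac12\big)
\]
have integral zero and norms $N/\sqrt3$ and $N\sqrt V$. The rule gives them the values $\operatorname{tr}G-N/12$ and $V$. Hence $|\operatorname{tr}G-N/12|\le C\sqrt N$ and $V\le C^2N$. Since $0\le G_{jj}\le1/4$, for large $N$ we obtain
\[
\operatorname{tr}G\ge N/13,\qquad\operatorname{tr}G^2\le(2C^2+1)N.
\]
The eigenvalues of $G$ that are at least $1/26$ thus have sum at least $N/26$. By the Cauchy--Schwarz inequality, their number $r+1$ is at least $N/(26^2(2C^2+1))$.

So $Y$ has $r+1$ singular values that are at least $\sqrt{N/26}$. As $X-Y$ has rank one, $X$ has at least $r$ such singular values. By the Cauchy--Binet formula, the sum of the squared $r\times r$ minors of $X$ is the $r$-th elementary symmetric function of its squared singular values. This sum is therefore at least $(N/26)^r$. It has at most $4^N$ terms, so some minor has modulus at least $2^{-N}(N/26)^{r/2}$. Morgenstern's bound gives the claim.
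\end{proof}

Take these weights, $\alpha=1$, and $1-1/\log N\le\lambda\le1$ with $N$ large. Then $B\le\exp(N^{1-\lambda}\zeta_R(2\lambda))=\calO(1)$, so the right-hand side of \eqref{eq:mainerror} is $\calO(1/N)$. By Section~\ref{sec:spaces}, every polynomial lattice rule satisfying \eqref{eq:mainerror} has a digital shift to which Proposition~\ref{prop:lower} applies. Hence, with bounded coefficients, the polynomial case of Theorem~\ref{thm:main} cannot hold with linear cost at $\lambda=1$. The choice $\lambda=1-1/\log N$ shows that its factor $1/(1-\lambda)$ cannot be replaced by $o(1/(1-\lambda))$.

\section{Transformations}\label{sec:trans}

We finally consider $\varphi(X)A$, where a function $\varphi:(0,1)\to\R$ is applied to each entry after the shift. We assume that no entry of $X$ is zero, which holds almost surely for a random shift. We call $\varphi$ \emph{admissible} if it extends analytically to the disc $|2t-1|<1$, and for some $c_0>0$ satisfies there
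\[
|\varphi(t)|\le c_0(1-|2t-1|)^{-c_0}.
\]

The function $\Phi^{-1}$ is admissible. Indeed, the odd function $g(y)=\Phi^{-1}((1+y)/2)$ satisfies $g'=\sqrt{\pi/2}\exp(g^2/2)$. By induction, all its derivatives are non-negative on $[0,1)$. By Bernstein's theorem on absolutely monotonic functions \cite[Chapter~IV]{Wid}, such a function is represented on $[0,1)$ by its Taylor series at $0$. So $g$ extends to the unit disc, with $|g(y)|\le g(|y|)\le\sqrt{-2\log(1-|y|)}$.

In parts (i) and (iii) below we split $\varphi$ into a part with few frequencies and a part with small support, as in Ewald summation \cite{Ewa}.

\begin{theorem}\label{thm:trans}
Let $\varphi$ be admissible, $0<\varepsilon\le1/2$, and $L=\log(N/\varepsilon)$. In each of the following cases there is a matrix $\widetilde X$, whose entries differ from those of $\varphi(X)$ by at most $\varepsilon$, such that $\widetilde XA$ can be computed in the stated number of operations.
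\begin{enumerate}
\item[(i)] For any shifted lattice point set: $\calO(\tau(N\log N+s\sqrt{NL}))$.
\item[(ii)] For any shifted lattice point set: $\calO(\tau L^3(N+s+N\Gamma))$.
\item[(iii)] For any digitally shifted digital net with non-singular generating matrices, and any $\eta>0$: $\calO(\tau(N\log N+s\sqrt N(N/\varepsilon)^\eta))$.
\end{enumerate}
The implied constants depend on $b$ and $c_0$, and in (iii) also on $\eta$.
\end{theorem}

\begin{proof}
(i) Let $0<\delta<1/4$. We first approximate $\varphi$ on $[\delta,1-\delta]$ by a trigonometric polynomial. For complex $|y|<1$ we have $|\arcsin y|\le\arcsin|y|\le\pi|y|/2$. So $F(y)=\varphi(\frac12+\frac1\pi\arcsin y)$ is analytic in the unit disc and bounded by $c_0(1-|y|)^{-c_0}$. Separating even and odd parts, we write
\[
F(y)=F_0(y^2)+y\sqrt{1-y^2}\,F_1(y^2),
\]
where $F_0(w)$ and $F_1(w)$ are analytic for $|w|<1$ and of size $\calO((1-|w|)^{-c_0-1})$.

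For $t\in(0,1)$ put $y=\sin(\pi(t-\frac12))$, so that $\varphi(t)=F(y)$. Both $y^2$ and $y\sqrt{1-y^2}$ are $1$-periodic trigonometric polynomials of degree one in $t$. On $[\delta,1-\delta]$ we have $y^2\le r:=1-4\delta^2$. The ellipse with foci $\pm r$ and sum of semi-axes $r(1+\delta)$ lies in the disc $|w|\le r(1+\delta^2/2)\le1-3\delta^2$. By Bernstein's approximation theorem \cite[Theorem~8.2]{Tre}, a function that is analytic and bounded by $E$ inside this ellipse is within $2E\delta^{-1}(1+\delta)^{-H}$ of a polynomial of degree $H$ on $[-r,r]$. We apply this to $F_0$ and $F_1$, with $E=\calO(\delta^{-2c_0-2})$. This yields
\[
P(t)=\sum_{|h|\le H}p_h\exp(2\pi\mathrm{i}ht),\qquad H=\calO\big(\delta^{-1}\log(1/(\delta\varepsilon))\big),
\]
with $|\varphi-P|\le\varepsilon$ on $[\delta,1-\delta]$.

Consider a level with $M$ rows and $n$ columns. If $L\ge M/16$, the direct product costs $\calO(nM)=\calO(n\sqrt{ML})$ operations. Otherwise take $\delta=\sqrt{L/M}\ge N^{-1/2}$, so that $H=\calO(\sqrt{ML})$. The sum $\sum_ja_jP(kz_j/M+\Delta_j)$ is a combination of the $n(2H+1)$ characters $k\mapsto\exp(2\pi\mathrm{i}hz_jk/M)$. Collecting equal frequencies and applying one FFT evaluates it in $\calO(nH+M\log M)$ operations. In each column at most $2\delta M+1$ entries lie outside $[\delta,1-\delta]$, and we correct these directly. So the level costs $\calO(M\log M+n\sqrt{ML})$ operations. Algorithm~\ref{alg:levels} gives (i).

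(ii) Let $t_0\in(0,1)$ have distance $D$ from $\{0,1\}$. On the disc $|t-t_0|\le D/2$ we have $|\varphi|\le c_0D^{-c_0}$. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|\varphi^{(\nu)}(t_0)|/\nu!\le c_0D^{-c_0}(2/D)^\nu,\qquad\nu\ge0.
\end{equation}
Split $[1/N,1-1/N)$ into $\calO(\log N)$ intervals, each of length at most a quarter of its distance from $\{0,1\}$. By \eqref{eq:cauchy}, on each of them a Taylor polynomial of degree $\calO(L)$ has error at most $\varepsilon$. Extend this approximation by zero to $[0,1)$, and then periodically. All its shifts have type $(\calO(L),\calO(L))$, so Lemma~\ref{lem:sqrt} applies on each level. There, at most three entries of each column lie outside $[1/N,1-1/N)$, and we correct them directly.

(iii) Fix $0<p<1$. For a Walsh series $g$, let $\|g\|_*$ be the sum of the $p$-th powers of the moduli of its coefficients. This quantity is subadditive and submultiplicative. If we keep the $K$ largest terms, each omitted coefficient has modulus at most $(\|g\|_*/K)^{1/p}$. So the uniform error is at most $K^{1-1/p}\|g\|_*^{1/p}$. By \eqref{eq:digit}, the function $t\mapsto t$ has a finite value $C_p$ of $\|\cdot\|_*$. Choose $0<\rho\le1/4$ with $(2\rho)^pC_p\le1/2$.

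Let $\delta=b^{-\lceil m/2\rceil}$. Split $[\delta,1-\delta)$ into $b$-adic intervals $J=[t_0,t_0+b^{-\ell})$, each of length at most $\rho$ times its distance from $\{0,1\}$. To do so, cut $[b^{-1},1-b^{-1})$, the intervals $[b^{-i-1},b^{-i})$ for $1\le i<\lceil m/2\rceil$, and their mirror images into a bounded number of equal $b$-adic parts. Then $\sum_Jb^\ell=\calO(1/\delta)$, with a constant depending on $\rho$.

On $J$ consider $g_J(t)=\varphi(t_0+b^{-\ell}t)$, $0\le t<1$. Its Taylor series and \eqref{eq:cauchy} give
\[
\|g_J\|_*\le(c_0\delta^{-c_0})^p\sum_{\nu\ge0}\big((2\rho)^pC_p\big)^\nu\le2(c_0\delta^{-c_0})^p.
\]
If $p$ is small enough in terms of $\eta$ and $c_0$, then $K=\calO((N/\varepsilon)^\eta)$ terms approximate $g_J$ to within $\varepsilon$. A Walsh function of the local variable on $J$ is a Walsh function of the digits after the $\ell$-th. The indicator function of $J$ is a sum of $b^\ell$ Walsh terms. We thus obtain a Walsh polynomial with $\calO(K\sqrt N)$ terms that is within $\varepsilon$ of $\varphi$ on $[\delta,1-\delta)$.

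By \eqref{eq:net}, a Walsh function evaluated at $x_{j,k}$ is a constant multiple of a character of $\vec k$. So Lemma~\ref{lem:walsh} computes the product for this Walsh polynomial in $\calO(sK\sqrt N+N\log N)$ operations. Since $C_j$ is non-singular, the $j$-th column has at most $2\delta N\le2\sqrt N$ entries outside $[\delta,1-\delta)$. We correct these directly.
\end{proof}

Let $\varepsilon$ be a fixed negative power of $N$. By (i), the cost $\calO(\tau N\log N)$ of \cite{DKLS} is then attained by every randomly shifted lattice rule with the transformation $\Phi^{-1}$, as long as $s=\calO(\sqrt{N\log N})$. Part (iii) gives the same cost for digitally shifted Sobol' nets if $s\le N^\theta$ with a fixed $\theta<1/2$. By (ii), the rules of Corollary~\ref{cor:shift} with fixed $\kappa$ have cost $\calO(\tau(N+s)(\log N)^3)$ for all $s$. We do not know whether nearly linear cost is possible for every shifted lattice rule when $s$ is of order $N$, even without a transformation.

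\end{document}
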